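# Algebraic quantum field theories are coreflective in their ∞-categorification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Perin, Schenkel and Woike proved that algebraic quantum field theories (AQFTs) with values in vector spaces form a coreflective full subcategory of the prefactorization algebras with values in linear categories. We prove this for homotopy-coherent AQFTs with values in any presentably symmetric monoidal ∞-category, and we identify the image. The case of chain complexes answers a question of Benini and Schenkel. The main step is an additivity theorem: for every orthogonal category, the AQFT operad is the ∞-operadic tensor product of the prefactorization operad with $\mathbb E_1$. We also extend the Hopf–Galois criterion for gauged theories to dg-theories and all affine algebraic groups, and we compute Fredenhagen's universal category of every additive gauged theory on a manifold.

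## 1. Introduction

### 1.1 Known results

An *orthogonal category* is a small category $\mathcal C$ with a symmetric relation $f\perp f'$ on pairs of morphisms with a common target, stable under pre- and post-composition. We allow $f\perp f$. It determines two operads whose colours are the objects of $\mathcal C$.

* An operation of the *prefactorization operad* $P$ is a finite family $(f_i:c_i\to t)_{i\in I}$ with $f_i\perp f_j$ for $i\ne j$.
* An operation of the *AQFT operad* $O$ of [BSW1] is any finite family $(f_i:c_i\to t)_{i\in I}$ with a linear order on $I$, modulo swapping adjacent $i,j$ with $f_i\perp f_j$. Orders compose lexicographically.

An $O$-algebra in vector spaces is an AQFT: a functor from $\mathcal C$ to algebras for which orthogonal morphisms have commuting images. A $P$-algebra in locally presentable linear categories is a 2AQFT. Over a field $k$ of characteristic zero, [BPSW] proves the following.

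1. AQFTs are the same as $P$-algebras in $k$-algebras (Theorem 2.9).
2. Taking module categories embeds AQFTs coreflectively in 2AQFTs (Theorem 4.3).
3. The gauging of an AQFT by a finite group lies in the image of this embedding if and only if a Hopf–Galois condition holds (Theorem 5.11).

They also compute the local-to-global extension to the circle for theories in the image, and for the gauged trivial theory. The general gauged theory, and its relation to twisted representations, is left open (Example 6.6).

The BRST/BV formalism produces AQFTs valued in chain complexes [BSW2], and dg-category valued prefactorization algebras are constructed in [BPS]. Benini and Schenkel [BS, §4] ask whether (2) holds in that setting. To my knowledge this has remained open. When $\mathcal C$ is a point it is a theorem of Lurie, recalled in (F4) below.

The difficulty lies in (1). It says that $O$ is the strict Boardman–Vogt tensor product of $P$ and the associative operad $\mathrm{As}$. Such identities need not survive passage to ∞-operads: the strict product $\mathrm{As}\otimes\mathrm{As}$ is the commutative operad, while the derived product is $\mathbb E_2$.

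### 1.2 New results

Let $V$ be a presentably symmetric monoidal ∞-category and let $\mathrm{Pr}_V=\mathrm{Mod}_V(\mathrm{Pr}^L)$. Put
$$\mathrm{AQFT}(\mathcal C;V)=\mathrm{Alg}_O(V),\qquad \mathrm{CatAQFT}(\mathcal C;V)=\mathrm{Alg}_P(\mathrm{Pr}_V).$$
For $F\in\mathrm{CatAQFT}(\mathcal C;V)$, the nullary operations give objects $1_c\in F(c)$. Call an object $m$ of $\mathcal M\in\mathrm{Pr}_V$ an *atomic generator* if $\underline{\mathrm{Hom}}(m,-):\mathcal M\to V$ is conservative, preserves colimits, and commutes with the action of $V$. For the derived ∞-category $V=\mathrm D(k)$ this means a compact generator. Modules over algebras are right modules.

**Theorem A.** For every $\mathcal C$ and $V$ there is an adjunction
$$\iota:\mathrm{AQFT}(\mathcal C;V)\rightleftarrows\mathrm{CatAQFT}(\mathcal C;V):\pi,$$
with $(\iota A)(c)=\mathrm{Mod}_{A(c)}(V)$ and $(\pi F)(c)=\underline{\mathrm{End}}(1_c)$, such that:

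1. $\iota$ is fully faithful.
2. $F$ is *truncated*, meaning that it lies in the essential image of $\iota$, if and only if every $1_c$ is an atomic generator.
3. For a morphism $f$ of $\mathcal C$, the map $A(f)$ is an equivalence if and only if $(\iota A)(f)$ is. If $F(f)$ is an equivalence, so is $(\pi F)(f)$. Thus the adjunction restricts to theories satisfying any time-slice axiom.
4. For every orthogonality-preserving functor $J$, the left adjoints $J_!$ of restriction satisfy $J_!\iota\simeq\iota J_!$.

In particular, in characteristic zero, dg-AQFTs localized at quasi-isomorphisms form a coreflective full subcategory of the prefactorization algebras of presentable dg-categories.

For $V=\mathrm{Vec}_k$, part (1) is [BPSW, Theorem 4.3]. Omitting non-invertible 2-cells loses nothing here: a 2-cell between morphisms out of $\iota A$ is invertible on the generators $1_c$, hence invertible.

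The main new ingredient is the following.

**Theorem B.** For every orthogonal category, the canonical map of ∞-operads $P\otimes\mathbb E_1\to O$ is an equivalence. Hence
$$\mathrm{Alg}_O(V)\simeq\mathrm{Alg}_P(\mathrm{Alg}(V))$$
for every symmetric monoidal ∞-category $V$.

Theorem B is sharp. It fails for every proper suboperad of $P$ containing the operations of arity at most two, although the strict statement holds for all of them (Proposition 3.3).

Now let $V\to R$ be a colimit-preserving symmetric monoidal functor between presentably symmetric monoidal ∞-categories. For $A\in\mathrm{AQFT}(\mathcal C;R)$, define the *gauging* $A^{\mathrm g}\in\mathrm{CatAQFT}(\mathcal C;V)$ by applying the lax symmetric monoidal forgetful functor $\mathrm{Pr}_R\to\mathrm{Pr}_V$ to $\iota A$. For $\mathrm{Vec}_k\to\mathrm{Rep}_kG$ with $G$ finite, this is the construction of [BPSW].

**Theorem C.** Let $G$ be an affine algebraic group over a field $k$ of characteristic zero. Let $V=\mathrm D(k)$, and let $R=\mathrm{QCoh}(BG)$ be the derived ∞-category of representations of $G$. Then $A^{\mathrm g}$ is truncated if and only if, for every $c$, the Galois map
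$$A(c)\otimes^{\mathbb L}_{A(c)^{hG}}A(c)\longrightarrow k[G]\otimes A(c)$$
is an equivalence. Here $k[G]$ is the coordinate ring. If $G$ is unipotent, this always holds.

Finally, let $M$ be a smooth $m$-manifold. Let $\mathrm{Disk}(M)$ be the poset of open subsets diffeomorphic to $\mathbb R^m$, with disjointness as orthogonality. Let $\mathcal U$ be the poset of finite, possibly empty, disjoint unions $U=\bigsqcup_i D_i$ of disks. *Fredenhagen's universal category* of $F$ [BPSW, §6] is
$$\int_MF=\operatorname*{colim}_{U\in\mathcal U}F(U),\qquad F(U)=\bigotimes_iF(D_i).$$
It is the value $(J_!F)(M)$ for the inclusion $J$ of disks into open sets.

A *closed ball* is the image of the closed unit ball under a smooth open embedding $\mathbb R^m\to M$. Call $A$ *additive* if each $A(D)$ is the filtered colimit of the $A(\mathring K)$ over closed balls $K\subset D$. The chiral free boson is an example, since its test functions have compact support.

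For a space $T$, let $R_T$ be the colimit of the constant $T$-diagram with value $R$ in $\mathrm{CAlg}(\mathrm{Pr}_V)$. Each disk gives a functor $j_D:R\simeq R_D\to R_M$.

**Theorem D.** If $A\in\mathrm{AQFT}(\mathrm{Disk}(M);R)$ is additive, then
$$\int_MA^{\mathrm g}\simeq\mathrm{Mod}_{A_M}(R_M),\qquad A_M=\operatorname*{colim}_{U\in\mathcal U}\ \bigotimes_ij_{D_i}A(D_i)\in\mathrm{Alg}(R_M).$$

In particular, let $G$ be finite, let $A$ be an ordinary additive $G$-equivariant AQFT over any field, and let $M$ have the homotopy type of a finite complex. Then
$$\int_MA^{\mathrm g}\simeq\prod_{[E]}\big\{\mathrm{Aut}(E)\text{-equivariant }A_E(M)\text{-modules}\big\}.\tag{$*$}$$
Here $[E]$ runs over isomorphism classes of principal $G$-bundles on $M$. The twisted theory is $A_E(D)=\Gamma(D,E)\times_GA(D)$, and $A_E(M)=\operatorname{colim}_U\bigotimes_iA_E(D_i)$ is its universal algebra.

No local constancy is assumed. For $M=S^1$, this answers the question of [BPSW, Example 6.6] for additive theories. Additivity cannot be dropped (Remark 6.2).

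## 2. Results used

Write $\mathbf{Spc}$ for the ∞-category of spaces. We identify $\mathbb E_1$ with $\mathrm{As}$.

**(F1)** [HA, §§2.2.5, 2.3.1, 3.2.4] The tensor product of ∞-operads corepresents bifunctors, and
$$\mathrm{Alg}_{Q\otimes Q'}(V)\simeq\mathrm{Alg}_Q(\mathrm{Alg}_{Q'}V)\simeq\mathrm{Alg}_{Q'}(\mathrm{Alg}_QV).$$
If each colour of $Q$ has a contractible space of nullary operations, as for $P$, then $\mathrm{Alg}_Q(V_{\mathbf 1/})\simeq\mathrm{Alg}_Q(V)$.

**(F2)** [HA, §3.1.3] Let $F_Q(S)$ be the free $Q$-algebra in $\mathbf{Spc}$ on points $x_s$ of colour $c_s$, for $s$ in a set $S$. Then $F_Q(S)(t)$ is the space of triples consisting of a finite set $I$, a map $\lambda:I\to S$, and an operation in $Q((c_{\lambda i})_{i\in I};t)$. The operad acts by composition.

**(F3)** [HA, §§2.4.2, 4.1.2] $\mathrm{Alg}_Q(\mathbf{Spc})$ is the full subcategory of $\mathrm{Fun}(Q^\otimes,\mathbf{Spc})$ on functors that send a tuple of colours to the product of their values. Associative algebras in a cartesian monoidal ∞-category are the *monoids*: simplicial objects $Y$ whose Segal maps $Y_p\to Y_1^p$ are equivalences for all $p\geq0$.

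**(F4)** [HA, 4.8.4.6, 4.8.5.8, 4.8.5.11, 4.8.5.16] The functor
$$\Theta:\mathrm{Alg}(V)\to(\mathrm{Pr}_V)_{V/},\qquad B\mapsto(\mathrm{Mod}_B(V),B),$$
is symmetric monoidal and fully faithful. Its right adjoint is $(\mathcal M,m)\mapsto\underline{\mathrm{End}}(m)$. Its image consists of the pairs in which $m$ is an atomic generator. For $j:V\to V'$ in $\mathrm{CAlg}(\mathrm{Pr}^L)$, one has $V'\otimes_V\mathrm{Mod}_B(V)\simeq\mathrm{Mod}_{jB}(V')$.

**(F5)** A map of simplicial spaces is a *Segal equivalence* if mapping it into any Segal space gives an equivalence. Such maps are closed under colimits, cobase change and transfinite composition. They are closed under finite products [Re, Theorem 7.1]. They include the inner anodyne maps of simplicial sets, regarded as levelwise discrete simplicial spaces [JT, Lemma 3.5].

**(F6)** [HA, A.3.1] Let $i\mapsto W_i$ be a diagram of open subsets of a topological space $W$. If $\{i:x\in W_i\}$ is weakly contractible for every $x\in W$, then $\operatorname{hocolim}_iW_i\to W$ is a weak equivalence.

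**(F7)** [Hi, Theorem 4.1.1] In characteristic zero, strict $O$-algebras in chain complexes, localized at quasi-isomorphisms, give $\mathrm{Alg}_O(\mathrm D(k))$.

## 3. Proof of Theorem B

We show that a free $O$-algebra in spaces is also free as a monoid in $P$-algebras.

The use of Segal spaces to study operadic tensor products appears in [BaSt]. The combinatorics is that of Viennot's heaps [Vi], and simplicial groupoids of layered posets appear in [GKT]. Proposition 3.2 is a directed analogue of the asphericity of the Salvetti complex of a right-angled Artin group.

### 3.1 Heaps and the comparison map

Fix a finite family $(f_i:c_i\to t)_{i\in I}$. A *heap* on it is a partial order on $I$ such that

* $f_i\perp f_j$ whenever $i,j$ are incomparable, and
* $f_i\not\perp f_j$ whenever $j$ covers $i$.

A linear order $\prec$ determines a heap, generated by the relations $i\prec j$ with $f_i\not\perp f_j$. An allowed swap does not change this heap. Conversely, a heap is recovered from any of its linear extensions, and any two linear extensions are connected by swaps of adjacent incomparable elements.

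Thus operations of $O$ are families equipped with a heap. The suboperad $P\subset O$ consists of the antichains.

Given an operation $(f_i)_{i\in I}$ of $P$ and a linearly ordered finite set $I'$, consider the family $(f_i)_{(i,i')\in I\times I'}$. Give it any linear order that restricts to the given order on each $\{i\}\times I'$. All choices determine the same heap, because $f_i\perp f_j$ for $i\neq j$. This rule respects composition, so it defines a bifunctor $P\times\mathrm{As}\to O$. We obtain
$$\phi:Q:=P\otimes\mathbb E_1\longrightarrow O,$$
naturally in $\mathcal C$.

### 3.2 A lemma on posets

For a nonempty finite poset $H$, let $L(H)$ be the nerve of its poset of down-sets. Let $\partial L(H)\subset L(H)$ consist of the chains $D_0\subseteq\dots\subseteq D_p$ with $D_0\neq\emptyset$ or $D_p\ne H$.

**Lemma 3.1.** If $H$ is not an antichain, then $\partial L(H)\to L(H)$ is inner anodyne.

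*Proof.* For a simplicial set $K$, put
$$a(K)=\Delta^0\star K\star\Delta^0,\qquad b(K)=(\Delta^0\star K)\cup_K(K\star\Delta^0)\subset a(K).$$
Our map is $b(K)\to a(K)$, where $K$ is the nerve of the poset of nonempty proper down-sets of $H$.

The set $\mu$ of minimal elements of $H$ is such a down-set, since $H$ is not an antichain. Every nonempty down-set meets $\mu$. The natural inclusions $D\supseteq D\cap\mu\subseteq\mu$ therefore show that $K$ is weakly contractible.

Consider the monomorphisms $K'\to K''$ for which
$$a(K')\cup_{b(K')}b(K'')\to a(K'')$$
is inner anodyne. Since $a$ and $b$ preserve connected colimits, this class is closed under pushouts, transfinite composition and retracts. For a horn $\Lambda^n_i\subset\Delta^n$, with $n\geq 1$ and $0\le i\le n$, the displayed map is the inner horn $\Lambda^{n+2}_{i+1}\subset\Delta^{n+2}$. So the class contains all anodyne maps, including any vertex $\Delta^0\to K$.

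Hence the second map in
$$b(K)\to a(\Delta^0)\cup_{b(\Delta^0)}b(K)\to a(K)$$
is inner anodyne. The first is a pushout of $\Lambda^2_1\subset\Delta^2$. ∎

### 3.3 The bar construction of a free AQFT

Fix a finite family of objects $(c_s)_{s\in S}$. The pointwise monoidal structure on $\mathrm{Alg}_P(\mathbf{Spc})$ is cartesian. By (F1) and (F3), we may therefore regard $\phi^*F_O(S)$ as a monoid $N_\bullet$ in $\mathrm{Alg}_P(\mathbf{Spc})$.

Fix $t\in\mathcal C$. By (F2), $N_1(t)$ is the groupoid $\mathcal H$ of finite heaps whose elements are labelled by pairs $(s,f:c_s\to t)$. Its morphisms are the label-preserving order isomorphisms. The product $H\cdot H'$ is the disjoint union, with the heap obtained by listing $H$ before $H'$. In particular, $H$ is a down-set of $H\cdot H'$.

Conversely, let $D\subseteq D'$ be down-sets of a heap. The subset $D'\setminus D$ is convex, so its covers are covers in the ambient heap, and it is itself a heap. Choosing a linear extension of $D'$ that lists $D$ first shows that $D'=D\cdot(D'\setminus D)$.

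Taking successive differences therefore identifies $N_p(t)\simeq\mathcal H^p$ with the groupoid of flagged heaps
$$(H;\ \emptyset=D_0\subseteq D_1\subseteq\dots\subseteq D_p=H),$$
where the $D_i$ are down-sets. A map $\alpha:[q]\to[p]$ acts by
$$(H;D_\bullet)\mapsto\big(D_{\alpha(q)}\setminus D_{\alpha(0)};\ D_{\alpha(\bullet)}\setminus D_{\alpha(0)}\big).$$
This strict simplicial groupoid models $N(t)$: it encodes the product above, with associativity and unit constraints given by the canonical bijections of disjoint unions.

Let $N^{0}(t)\subset N(t)$ consist of the flagged heaps for which $H$ is an antichain, possibly empty.

**Proposition 3.2.** The inclusion $N^0(t)\to N(t)$ is a Segal equivalence.

*Proof.* Let $N^n(t)$ consist of the flagged heaps such that $H$ is an antichain or $|H|\le n$. These are simplicial subobjects with union $N(t)$.

For $n\geq1$, let $\mathcal H_n\subset\mathcal H$ be the groupoid of $n$-element heaps that are not antichains. Form the homotopy colimits
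$$Z=\operatorname*{colim}_{H\in\mathcal H_n}L(H),\qquad\partial Z=\operatorname*{colim}_{H\in\mathcal H_n}\partial L(H).$$
Explicitly, $Z_p$ is the groupoid of pairs consisting of $H\in\mathcal H_n$ and an arbitrary chain of down-sets $D_0\subseteq\dots\subseteq D_p$. Sending this pair to $(D_p\setminus D_0;\,D_\bullet\setminus D_0)$ gives a commutative square
$$\begin{array}{ccc}\partial Z&\longrightarrow&Z\\ \downarrow&&\downarrow\\ N^{n-1}(t)&\longrightarrow&N^n(t).\end{array}$$

In each simplicial degree, both horizontal maps are inclusions of unions of components. Both complements are the groupoid of pairs with $H\in\mathcal H_n$, $D_0=\emptyset$ and $D_p=H$, and the right vertical map identifies them. So the square is a pushout of simplicial spaces.

The top map is a Segal equivalence by Lemma 3.1 and (F5). Hence so is the bottom map, and so is the composite over all $n$. ∎

### 3.4 End of the proof

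The ∞-category $\mathrm{Alg}_P(\mathbf{Spc})$ is pointed, because its initial object is $t\mapsto P(\emptyset;t)=*$. It is therefore tensored over pointed spaces. Let $\mathbb S=\Delta^1/\partial\Delta^1$, and define a simplicial $P$-algebra by
$$X_p=\mathbb S_p\wedge F_P(S)\simeq F_P(S\times\{1,\dots,p\}).$$
If $Y$ is a monoid in $P$-algebras, then $Y_0\simeq *$, so
$$\mathrm{Map}(X,Y)\simeq\mathrm{Map}_*\Big(\mathbb S,\prod_sY_\bullet(c_s)\Big)\simeq\prod_sY_1(c_s).\tag{1}$$
Let $u:X\to N$ correspond to the generators $(x_s)$.

The map $u_p$ sends the generator $(s,j)$ to $(1,\dots,x_s,\dots,1)$, with $x_s$ in position $j$. By (F2), $X_p(t)$ is the groupoid of labelled antichains with a map to $\{1,\dots,p\}$. Since $u_p$ is a map of $P$-algebras, it sends such an antichain to its $p$-tuple of fibres. On an antichain, a flag of down-sets is the same as a map to $\{1,\dots,p\}$. Thus $u$ identifies $X(t)$ with $N^0(t)$.

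By (F3), simplicial $P$-algebras form a full subcategory of the functors from $P^\otimes$ to simplicial spaces. At a tuple $(t_1,\dots,t_r)$, the map $u$ is the product of the maps $X(t_i)\to N(t_i)$. It is a Segal equivalence by Proposition 3.2 and (F5). A monoid $Y$ takes values in Segal spaces. Consequently
$$\mathrm{Map}(N,Y)\xrightarrow{\ \simeq\ }\mathrm{Map}(X,Y)\simeq\prod_sY_1(c_s).$$

This says that $\phi^*F_O(S)$ is the free $Q$-algebra on the $x_s$. So the canonical map $F_Q(S)\to\phi^*F_O(S)$ is an equivalence. In the description (F2), this map applies $\phi$ to the operation and preserves $\lambda:I\to S$. Restricting to the components on which $\lambda$ is bijective gives
$$Q((c_s)_{s\in S};t)\xrightarrow{\ \simeq\ }O((c_s)_{s\in S};t).$$

Finally, every colour of $Q$ is equivalent to one coming from $\mathcal C$. Indeed, the universal bifunctor factors through the full suboperad on those colours, so the identity of $Q$ does too. Hence $\phi$ is fully faithful and essentially surjective. This proves Theorem B. ∎

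### 3.5 Sharpness

Let $P'\subsetneq P$ be a suboperad containing all operations of arity at most two. For example, let $\mathcal C$ consist of three pairwise orthogonal arrows $c_i\to t$, and omit the ternary operations.

The proof of [BPSW, Theorem 2.9] applies unchanged to $P'$. Nullary and unary operations force every structure map to be a product, and binary operations force commutativity. The derived statement behaves differently.

**Proposition 3.3.** The map $P'\otimes\mathbb E_1\to O$ is not an equivalence.

*Proof.* Choose an operation $(f_s:c_s\to t)_{s\in S}$ of $P$ that is not in $P'$, and let $n=|S|$. Define $X'\to N$ as above, using $P'$.

Localization to Segal spaces preserves finite products and spaces of vertices. By (1), the objectwise localization of $X'$ is therefore the free monoid in $P'$-algebras on the $x_s$. If the proposition failed, this would be $N$. Then $X'(t)\to N(t)$ would be a Segal equivalence, and $|X'(t)|\to|N(t)|$ would be an equivalence.

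Counting the elements labelled $(s,f_s)$, for each $s$, defines a map $|N(t)|\to B\mathbb N^S\simeq(S^1)^n$. It has a homotopy section, induced by
$$\mathbb S^S\xrightarrow{(x_s)}\prod_sN(c_s)\xrightarrow{(f_s)}N(t).$$
So the top cohomology class of the torus is nonzero on $|N(t)|$.

No antichain occurring in $X'(t)$ contains all $n$ labels, since deleting its other elements by nullary operations would put $(f_s)$ in $P'$. Thus $|X'(t)|$ maps into $\bigcup_sB\mathbb N^{S\setminus\{s\}}$, on which the top class vanishes. This is a contradiction. ∎

## 4. Proof of Theorem A

Define $\iota$ as the composite
$$\mathrm{Alg}_O(V)\xrightarrow{\ \simeq\ }\mathrm{Alg}_P(\mathrm{Alg}(V))\xrightarrow{\ \Theta\ }\mathrm{Alg}_P\big((\mathrm{Pr}_V)_{V/}\big)\xrightarrow{\ \simeq\ }\mathrm{Alg}_P(\mathrm{Pr}_V).$$
The first equivalence is Theorem B and the last is (F1).

Since $\Theta$ is symmetric monoidal, its right adjoint is lax symmetric monoidal. The adjunction then lifts to $P$-algebras, with unit and counit computed at each colour [HA, §7.3.2]. This defines $\pi$.

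Equivalences of algebras are detected at each colour. By (F4), the unit is always an equivalence, and the counit at $F$ is an equivalence exactly when each $1_c$ is an atomic generator. This proves (1) and (2).

For (3), both $\Theta$ and the functor forgetting the pointing are conservative. Moreover, $(\pi F)(f)$ is obtained by applying $\underline{\mathrm{End}}$ to the pointed functor $F(f)$.

For (4), the functors $J_!$ exist because $V$ and $\mathrm{Pr}_V$ have small colimits, preserved by the tensor product in each variable [HA, §3.1.3]. Naturality of $\phi$ gives $\pi J^*\simeq J^*\pi$. Now pass to left adjoints.

The statement about dg-AQFTs follows from (F7). ∎

The same proof gives the coreflection for small dg-categories up to Morita equivalence, with perfect modules in place of all modules. Indeed, a colimit-preserving functor from $\mathrm{Mod}_B(\mathrm D(k))$ that sends $B$ to a compact object preserves compact objects, so the adjunction (F4) restricts.

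## 5. Proof of Theorem C

Given Theorem A, this is a Morita-theoretic argument parallel to the classical structure theorem for Hopf modules [Sch]. We use three standard facts in characteristic zero; see [BFN, §3] and [Ja, Part I].

* Finite-dimensional representations are compact generators of $R$.
* Every representation has injective dimension at most $\dim G$.
* Every injective representation is a summand of a direct sum of copies of $k[G]$.

Together they show that $k[G]$ generates $R$ under colimits and shifts.

Fix $c$. Write $A$ for $A(c)$, and put $\mathcal M=\mathrm{Mod}_A(R)$ and $B=\underline{\mathrm{End}}_{\mathcal M}(A)=A^{hG}$. The component at $c$ of the counit $\iota\pi A^{\mathrm g}\to A^{\mathrm g}$ is the left adjoint in
$$-\otimes_BA:\mathrm{Mod}_B(V)\rightleftarrows\mathcal M:(-)^{hG}.$$
The trivial representation is compact, so both functors preserve colimits. The unit of this adjunction is an equivalence on $B$, hence on all $B$-modules. The adjunction is therefore an equivalence exactly when its counit is invertible.

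The objects on which the counit is invertible are closed under colimits and shifts. The free module $k[G]\otimes A$ generates $\mathcal M$ under these operations, so it suffices to test this one object.

It is the coinduction of the underlying non-equivariant module $A$. Thus $(k[G]\otimes A)^{hG}\simeq A$ as a right $B$-module, with $a$ corresponding to the function $g\mapsto g(a)$. The counit becomes
$$A\otimes^{\mathbb L}_BA\to k[G]\otimes A,$$
induced by $a\otimes a'\mapsto(g\mapsto g(a)a')$. This is the Galois map, which proves the criterion.

If $G$ is unipotent, every finite-dimensional representation is an iterated extension of trivial ones. Then $A$ is a compact generator of $\mathcal M$, and Theorem A(2) applies. ∎

## 6. Proof of Theorem D

Unadorned tensor products of categories are taken in $\mathrm{Pr}_V$. Let $\mathcal K$ be the poset of finite, possibly empty, disjoint unions of closed balls in $M$. For $K\in\mathcal K$, put $\mathcal U_K=\{U\in\mathcal U:K\subset U\}$.

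The following lemma adapts a standard argument from factorization homology; see [HA, §5.5] and [AF].

**Lemma 6.1.** The map $\operatorname{colim}_{U\in\mathcal U_K}R_U\to R_M$ is an equivalence, where the colimit is taken in $\mathrm{Pr}_V$.

*Proof.* As functors of $R\in\mathrm{CAlg}(\mathrm{Pr}_V)$, both sides preserve geometric realizations. Every commutative algebra is a realization of free ones, so we may assume that $R=\mathrm{Sym}(\mathcal E)$. Then, naturally in $T$,
$$R_T\simeq\coprod_{n\geq0}(T^n\otimes\mathcal E^{\otimes n})_{h\Sigma_n}.$$
It suffices to prove that $\operatorname{hocolim}_{U\in\mathcal U_K}U^n\to M^n$ is a weak equivalence for every $n$.

For $x\in M^n$, the set $K\cup\{x_1,\dots,x_n\}$ is a finite disjoint union of closed balls and points. It has a neighbourhood basis of members of $\mathcal U$. Hence $\{U\in\mathcal U_K:x\in U^n\}$ is cofiltered, and so weakly contractible. Apply (F6). ∎

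**Step 1: the comparison map.** Put $F=A^{\mathrm g}$. Since $F$ comes from a $P$-algebra in $R$-modules, it is a module over the constant $P$-algebra $R$. Thus $U\mapsto F(U)$ is a module over $U\mapsto R^{\otimes\pi_0U}\simeq R_U$ in $\mathrm{Fun}(\mathcal U,\mathrm{Pr}_V)$. Define
$$\widetilde F(U)=R_M\otimes_{R_U}F(U).$$
This is a diagram of $R_M$-modules under $\widetilde F(\emptyset)=R_M$. By base change and monoidality in (F4),
$$\widetilde F(U)\simeq\Theta\Big(\bigotimes_ij_{D_i}A(D_i)\Big).$$
Since $\Theta$ is fully faithful, these algebras form a diagram on $\mathcal U$. This is the diagram defining $A_M$.

The functor $\Theta$ preserves colimits. Forgetting the pointing preserves weakly contractible colimits, and $\mathcal U$ has an initial object. Hence $\operatorname{colim}\widetilde F\simeq\mathrm{Mod}_{A_M}(R_M)$. It remains to show that
$$\operatorname*{colim}_{\mathcal U}F\to\operatorname*{colim}_{\mathcal U}\widetilde F\tag{2}$$
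is an equivalence.

**Step 2: an auxiliary equivalence.** Let $\mathcal W=\{(K,U)\in\mathcal K\times\mathcal U:K\subset U\}$, with the product order. For any module $\mathcal E$ over $K\mapsto R_{\mathring K}$ in $\mathrm{Fun}(\mathcal K,\mathrm{Pr}_V)$, we claim that
$$\operatorname*{colim}_{\mathcal W}R_U\otimes_{R_{\mathring K}}\mathcal E(K)\to\operatorname*{colim}_{\mathcal W}R_M\otimes_{R_{\mathring K}}\mathcal E(K)\tag{3}$$
is an equivalence.

Both sides preserve colimits in $\mathcal E$. Every module is a colimit of free modules, and every diagram on $\mathcal K$ is a colimit of diagrams left Kan extended from one object. So we may assume that, for some $K_0\in\mathcal K$ and $\mathcal E_0\in\mathrm{Pr}_V$,
$$\mathcal E(K)=\begin{cases}R_{\mathring K}\otimes\mathcal E_0&\text{if }K\supseteq K_0,\\0&\text{otherwise.}\end{cases}$$

Both diagrams in (3) are then left Kan extended from the upward closed subposet $\mathcal W_0$ on which $K\supseteq K_0$. The projection $\mathcal W_0\to\mathcal U_{K_0}$ has the left adjoint $U\mapsto(K_0,U)$, so it is cofinal. Thus (3) is the equivalence of Lemma 6.1 tensored with $\mathcal E_0$. Here we use that $\mathcal U_{K_0}$ is cofiltered, hence weakly contractible, to compute the right side.

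**Step 3: additivity.** Take $\mathcal E(K)=F(\mathring K)$. The projection $\mathcal W\to\mathcal U$ is a cocartesian fibration, so the colimits in (3) can be computed fibrewise first.

The fibre over $U=\bigsqcup_i D_i$ is directed. The sets $K=\bigsqcup_iK_i$ with exactly one ball in each $D_i$ are cofinal in it, and for these $R_{\mathring K}\simeq R_U$. Therefore the structure maps of $F$ give
$$\operatorname*{colim}_{K\subset U}R_U\otimes_{R_{\mathring K}}F(\mathring K)\simeq\bigotimes_i\operatorname*{colim}_{K_i\subset D_i}F(\mathring K_i)\xrightarrow{\ \simeq\ }F(U).$$
The last map is an equivalence because $A$ is additive and $\Theta$ preserves filtered colimits.

Applying $R_M\otimes_{R_U}-$ identifies the fibrewise colimit on the right of (3) with $\widetilde F(U)$. Hence (3) is the map (2). This proves the first assertion of Theorem D.

**Step 4: finite groups.** Let $V=\mathrm{Vec}_k$. For a finite groupoid $Y$, write $V^Y=\mathrm{Fun}(Y,V)$, so that $R=V^{BG}$. We claim that the canonical map
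$$R_T\to V^{\mathrm{Map}(T,BG)}$$
is an equivalence for every finite complex $T$. For finite sets, this follows from $V^Y\otimes V^{Y'}\simeq V^{Y\times Y'}$.

If $q:Y_1\to Y_0$ is a faithful functor of finite groupoids, its homotopy fibres are finite sets. Then $V^{Y_1}$ is the category of modules in $V^{Y_0}$ over the algebra of functions on these fibres. This algebra is compatible with pullback, so (F4) gives
$$V^{Y_2}\otimes_{V^{Y_0}}V^{Y_1}\simeq V^{Y_2\times_{Y_0}Y_1}$$
for every functor $Y_2\to Y_0$ of finite groupoids.

For $n\geq1$, attaching an $n$-cell replaces $R_T$ by $R_T\otimes_{R_{S^{n-1}}}R$, and the functor $BG\to\mathrm{Map}(S^{n-1},BG)$ is faithful. The claim follows by induction on the dimension and the number of cells. Thus
$$R_M\simeq\prod_{[E]}\mathrm{Rep}_k\mathrm{Aut}(E).$$

Evaluation at $E$ is symmetric monoidal and preserves colimits, so it preserves colimits of algebras. It sends $j_DA(D)$ to $\Gamma(D,E)\times_GA(D)$, naturally in $D$ and $E$. An algebra map out of a tensor product is determined by its restrictions to the factors, so this identifies the whole diagram on $\mathcal U$. Hence evaluation sends $A_M$ to $A_E(M)$ with its $\mathrm{Aut}(E)$-action. This proves $(*)$. ∎

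### Consequences

**Algebraic groups.** In the setting of Theorem C, with $M$ of finite homotopy type, [BFN, §4] identifies $R_M$ with $\mathrm{QCoh}(\mathrm{Map}(M,BG))$. So the universal category of an additive gauged theory is the category of modules over a quasi-coherent algebra on the derived stack of $G$-local systems on $M$.

**Twisted representations.** Let $G$ be finite, let $M=S^1$, and let $E_g$ be the bundle with monodromy $g$. An $A_{E_g}(S^1)$-module is a vector space with actions of all the $A(I)$ that commute for disjoint intervals and are compatible with inclusions up to the monodromy $g$. Write $\mathrm{Rep}^g(A)$ for this category of algebraic $g$-twisted representations. Then $(*)$ reads
$$\int_{S^1}A^{\mathrm g}\simeq\Big(\bigoplus_{g\in G}\mathrm{Rep}^g(A)\Big)^G,$$
where the right side is the equivariantization. For $A=k$ this recovers [BPSW, Example 6.4].

Suppose in addition that $\operatorname{char}k=0$ and that every extension $A(I)^G\subset A(I)$ is Hopf–Galois. By [BPSW, Theorem 5.11] and Theorem A(4), the left side is the category of modules over the universal algebra of the fixed-point theory. This is an algebraic counterpart of the theorems of Müger [Mü] and Marín-Salvador [Ma] for conformal nets. Those theorems concern Hilbert space representations and braided structures, which we do not treat.

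**Remark 6.2.** Additivity is needed in Theorem D. Take $M=S^1$, $k=\mathbb C$ and $G=\mathbb Z/2$. Fix a point $p$. Put $A(S^1\setminus\{p\})=k[x]$ and $A(I)=k$ for every other interval, with trivial $G$-action.

The diagram $F$ differs from that of the trivial theory only at the maximal element $S^1\setminus\{p\}$ of $\mathcal U$. Its colimit is therefore the pushout of $R_{S^1}\leftarrow R\to\mathrm{Mod}_{k[x]}(R)$. Computed as a pullback along right adjoints, this is the category of $G$-graded representations with an arbitrary equivariant endomorphism. The right side of $(*)$ allows only endomorphisms that preserve the grading.
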